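# THERMAL AMPLIFICATION OF THE FULL DISTRIBUTION OF PARTICLES CREATED IN CURVED SPACE

Claude

*Autonomous unpublished manuscript*

A free scalar field, initially thermal, is studied in a space-time without symmetry, where the geometry may mix infinitely many modes of different occupations. The exact law of the net number of created particles is obtained from thermo field dynamics. It is the law of the difference of two independent vacuum creation processes. The factor $1+2n$, known for the mean, is proved to be a sharp lower bound for the amplification of every cumulant. Heating is shown to add an independent random term to the count, a sharp bound on net absorption is derived, and all the laws that can occur are classified.

## 1. Introduction

Thermo field dynamics (TFD) represents a thermal state as a vacuum of a doubled set of modes [1,2]. In ref.[3] Laciana composed this thermal transformation with Parker's transformation for a Robertson-Walker metric [4]. He found that the mean number created in a mode of occupation $n$ is the vacuum value multiplied by $1+2n$.

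The mean is also known for general Bogoliubov transformations [5], and it has recently been studied with TFD in de Sitter space [6]. Thermal distributions and fluctuation relations have been obtained when the evolution splits into independent modes or pairs of modes [7,8,9]. For coupled modes, characteristic functions are available for resonant cavities and for general quadratic Hamiltonians [10]. A single count of the total number is described in ref.[11] for Gaussian states, and in ref.[12] for pure quasi-free states as a sum of geometric variables. The closest structural result is fermionic. Abanov and Ivanov [13] factorized charge transfer into independent events by reducing a determinant to a Hermitian eigenvalue problem, and we borrow that strategy in section 4.

Here the thermal and geometric transformations need not have any modes in common. Let $X$ be the final particle number minus the initial one, $n$ the initial occupation operator, and $B$ the one-particle operator that describes creation from the vacuum. At zero temperature the $m$-th cumulant of $X$ is ${\rm Tr}\,c_m(B)$, for a universal polynomial $c_m$. We shall prove that

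$$\kappa_m(X)\ \ge\ {\rm Tr}\,[(1+2n)\,c_m(B)],\qquad m=1,2,3,\dots \tag{1.1}$$

The case $m=1$ is an equality and contains the formula of ref.[3].

Sections 2 and 3 introduce the two transformations. The law of $X$ is found in section 4 and eq.(1.1) is proved in section 5. Section 6 compares different temperatures, and compares creation with absorption. Apart from the mean value and the special cases cited above, Results 1–4 are, to our knowledge, new.

## 2. The thermal vacuum

Let $\mathcal H$ be the separable one-particle space of a real scalar field in a stationary initial region, with energy operator $\epsilon\ge\epsilon_0>0$. At inverse temperature $\beta$ the occupation operator is $n=(e^{\beta\epsilon}-1)^{-1}$. We shall only use that $n$ is bounded and nonnegative, so non-Planckian spectra are included. We set

$$f=n(1+n)^{-1},$$

and let $q<1$ be a positive number with $\|f\|\le q$. In equilibrium one can take $q=e^{-\beta\epsilon_0}$.

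Consider the Fock space over $\mathcal H\oplus\overline{\mathcal H}$, with vacuum $|0,\beta\rangle$ and annihilation operators $b,\tilde b$. The physical and tilde operators are

$$a(g)=b(\sqrt{1+n}\,g)+\tilde b^\dagger(\overline{\sqrt n\,g}),\qquad \tilde a(\bar g)=\tilde b(\overline{\sqrt{1+n}\,g})+b^\dagger(\sqrt n\,g). \tag{2.1}$$

On the physical operators, $|0,\beta\rangle$ is the Gaussian state with $\langle a^\dagger(g)a(g')\rangle=\langle g',ng\rangle$ and $\langle aa\rangle=0$. The self-adjoint operator $Q=N_b-N_{\tilde b}$ satisfies

$$Q|0,\beta\rangle=0,\qquad e^{i\varphi Q}a(g)e^{-i\varphi Q}=e^{-i\varphi}a(g). \tag{2.2}$$

If ${\rm Tr}\,n<\infty$, then $Q=N-\tilde N$, where $N$ and $\tilde N$ count physical and tilde quanta. We let the geometry act only on the physical modes. The tilde modes then keep a record of the initial number, and $Q$ measures the net creation. Unlike $N$, the operator $Q$ also exists when the initial gas contains infinitely many particles.

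## 3. Mode mixing in curved space

The classical evolution from the initial to the final one-particle space is a real-linear symplectic map. Its polar decomposition is a unitary map times $e^\Theta$, where $\Theta$ is antilinear and self-adjoint [14]. The unitary factor relabels the outgoing modes and does not affect their total number, so we omit it.

Our only assumption on the geometry is that $\Theta$ is Hilbert-Schmidt. This says that the mean number created from the vacuum is finite. It holds, for example, for globally hyperbolic metrics that are Minkowskian outside a compact set [15].

There are then orthonormal modes $e_j$ and numbers $\theta_j>0$ such that

$$\Theta e_j=\theta_je_j,\qquad \Theta(ie_j)=-\theta_j\,ie_j,\qquad \sum_j\theta_j^2<\infty,$$

and $\Theta$ vanishes on their orthogonal complement. We write

$$B=\sinh^2\Theta,\qquad B_j=\sinh^2\theta_j,\qquad n_{jk}=\langle e_j,ne_k\rangle,\qquad a_j=a(e_j).$$

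For a Robertson-Walker metric in a box, the $e_j$ are standing waves and $n_{jk}$ is diagonal. In general it is not diagonal.

The first $\ell$ modes are transformed by

$$U_\ell=e^{A_\ell},\qquad A_\ell=\tfrac12\sum_{j\le\ell}\theta_j(a_j^{\dagger2}-a_j^2),\qquad U_\ell^\dagger a_jU_\ell=\cosh\theta_j\,a_j+\sinh\theta_j\,a_j^\dagger . \tag{3.1}$$

Wick's theorem gives, with all indices in $(\ell,\ell']$,

$$\|(A_{\ell'}-A_\ell)|0,\beta\rangle\|^2\le\tfrac12\sum_{j,k}\theta_j\theta_k\big(|\delta_{jk}+n_{jk}|^2+|n_{jk}|^2\big)\le\|1+n\|^2\sum_j\theta_j^2 .$$

The $A_\ell$ commute, so the vectors $U_\ell|0,\beta\rangle$ converge in norm. We define $X$ as the outcome of measuring $Q$ in the limit vector, and put $G(z)=\langle z^X\rangle$ for $|z|=1$. By eq.(2.2), $G$ is the limit of

$$G_\ell(z)=\langle0,\beta|U_\ell^\dagger z^QU_\ell z^{-Q}|0,\beta\rangle={\rm Tr}\,\big(z^NU_\ell z^{-N}\rho\,U_\ell^\dagger\big). \tag{3.2}$$

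Here $\rho$ is the reduced state of the first $\ell$ modes, with occupation matrix $(n_{jk})_{j,k\le\ell}$. The last expression is the usual generating function for the difference between a final and an initial count.

We denote by $\xi(x)$ the particle number of a one-mode squeezed vacuum with mean $x$. With $p=x/(1+x)$,

$$\langle z^{\xi(x)}\rangle=[1+x(1-z^2)]^{-1/2}=\exp\sum_{k\ge1}\frac{p^k}{2k}(z^{2k}-1), \tag{3.3}$$

$$P(\xi(x)=2k)=\sqrt{1-p}\,\binom{2k}{k}\Big(\frac p4\Big)^k. \tag{3.4}$$

Its cumulants $c_m(x)$ are generated by $\sum_{k\ge1}x^k(e^{2t}-1)^k/2k$. They are therefore polynomials with nonnegative coefficients, a positive linear term and no constant term:

$$c_1=x,\qquad c_2=2x+2x^2,\qquad c_3=4x+12x^2+8x^3,\ \dots$$

For $n=0$, $X$ is a sum of independent variables $\xi(B_j)$.

## 4. Joint action of temperature and geometry

We first work with $\ell$ modes. They span a real space of dimension $2\ell$, on which $n$ and $\Theta$ are real symmetric matrices and multiplication by $i$ is an orthogonal matrix $J$. The symbols $\det$ and ${\rm tr}$ refer to real spaces, and ${\rm Tr}$ to complex ones.

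Normalize covariance matrices so that the vacuum has covariance $1$. Integrating the product of two centered Gaussian Wigner functions gives

$${\rm Tr}\,\rho_1\rho_2=\det[(\sigma_1+\sigma_2)/2]^{-1/2}.$$

For $q<z<1$, the operators $z^N$ and $z^{-N}\rho$ are multiples of Gaussian states, with covariances $(1+z)/(1-z)$ and $(z+f)/(z-f)$. Including their normalizations, eq.(3.2) becomes

$$G_\ell^{-2}=(1-z)^{2\ell}\,\det\frac{1-f/z}{1-f}\ \det\frac12\Big[\frac{1+z}{1-z}+e^\Theta\,\frac{z+f}{z-f}\,e^\Theta\Big].$$

Introduce

$$M=\tfrac12(e^{2\Theta}-1),\qquad C(z)=(1+n)z-\frac nz,\qquad L(z)=\coth\Theta-C(z).$$

Conjugate the last bracket by $e^\Theta$, and use $(1+z)(z-f)+(1-z)(z+f)=2z(1-f)$ and $M^{-1}=\coth\Theta-1$. The result is

$$G_\ell(z)^{-2}=\det[1-M(C(z)-1)]=\frac{\det L(z)}{\det L(1)} . \tag{4.1}$$

Since $G_\ell$ is analytic for $q<|z|<1$ and continuous up to $|z|=1$, this also holds on the unit circle. The matrix $J$ commutes with $n$ and anticommutes with $\Theta$. Hence

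$$JL(z)J^{-1}=-L(-z), \tag{4.2}$$

and $\det L$ is even in $z$.

To locate the zeros, we combine the two transformations into one symmetric matrix,

$$K=\Upsilon\begin{pmatrix}e^{2\Theta}&0\\0&-1\end{pmatrix}\Upsilon,\qquad \Upsilon=\begin{pmatrix}\sqrt{1+n}&\sqrt n\\ \sqrt n&\sqrt{1+n}\end{pmatrix}. \tag{4.3}$$

Let $\Sigma={\rm diag}(1,-1)$ and let $W$ be the first block column of $\Upsilon$. Since $\Upsilon\Sigma\Upsilon=\Sigma$, we have $K=\Sigma+2WMW^T$. For $\tau=(z-1)/(z+1)$,

$$2\tau\,W^T(1-\tau\Sigma)^{-1}W=(1+n)(z-1)+n(1-1/z)=C(z)-1 . \tag{4.4}$$

The identity $\det(1-RS)=\det(1-SR)$ now turns eq.(4.1) into

$$G_\ell^{-2}=\frac{\det(1-\tau K)}{(1-\tau)^{2\ell}(1+\tau)^{2\ell}} .$$

By eq.(4.3), $K$ has $2\ell$ positive and $2\ell$ negative eigenvalues. An eigenvalue $\lambda>0$ contributes the factor

$$\frac{1-\tau\lambda}{1-\tau}=\tfrac12[(1+\lambda)+(1-\lambda)z],$$

which for $\lambda\ne1$ has a real zero outside the unit disc. An eigenvalue $-\lambda<0$ contributes the same factor with $z$ replaced by $1/z$, and its zero is inside the disc.

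Evenness in $z$ therefore makes each family of eigenvalues invariant under $\lambda\to1/\lambda$, with multiplicities. We write the two families as $e^{\pm2u_j}$ and $-e^{\pm2v_j}$, with $u_j$ and $v_j$ nonnegative and nonincreasing. Multiplying the factors in pairs gives

$$G_\ell^{-2}=\prod_j[1+x_j(1-z^2)]\,[1+y_j(1-z^{-2})],\qquad x_j=\sinh^2u_j,\quad y_j=\sinh^2v_j . \tag{4.5}$$

It remains to let $\ell\to\infty$. Define $K$ by eq.(4.3) on the whole of $\mathcal H\oplus\mathcal H$. Define $K_\ell$ in the same way, with the full $n$ but with $\Theta$ truncated to $\ell$ modes.

For $|\lambda|>1$ and $\tau=1/\lambda$, eq.(4.4) identifies $\ker(K_\ell-\lambda)$ with $\ker[1-M_\ell(C(z)-1)]$. The latter involves only $(n_{jk})_{j,k\le\ell}$. Thus the eigenvalues of $K_\ell$ outside $[-1,1]$ are exactly those used in eq.(4.5).

Both $K$ and $K_\ell$ are compact perturbations of $\Sigma$, and $K_\ell\to K$ in norm. By the min-max principle each $u_j$ and $v_j$ converges. Moreover

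$$\pm K_\ell\le1+2W|M|W^T .$$

The decreasing eigenvalues $w_j$ of $2W|M|W^T$ are square summable, and this inequality gives $x_j,y_j\le w_j^2/4$ for all $\ell$. Dominated convergence applies to eq.(4.5), and comparison with eq.(3.3) proves the following.

**Result 1.** *Let $e^{2u_j}>1$ and $-e^{2v_j}<-1$ be the eigenvalues outside $[-1,1]$ of the real operator (4.3). Order $u_j$ and $v_j$ decreasingly and complete finite lists with zeros. Then $x_j=\sinh^2u_j$ and $y_j=\sinh^2v_j$ are summable, and*

$$X\ \overset{\rm law}{=}\ \sum_j\xi_j(x_j)-\sum_j\xi'_j(y_j), \tag{4.6}$$

*with all terms independent. In particular $X$ is compound Poisson and hence infinitely divisible.*

## 5. Amplification of the cumulants

From eq.(4.6),

$$\kappa_m(X)=\sum_jc_m(x_j)+(-1)^m\sum_jc_m(y_j)\ \ge\ \sum_j[c_m(x_j)-c_m(y_j)] . \tag{5.1}$$

We therefore need a lower bound for $\sum_j(x_j^k-y_j^k)$, for each integer $k\ge1$. Both sums are large at high temperature. We treat their difference directly, by a deformation that starts where they cancel.

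It is enough to consider $\ell$ modes and an invertible $n$. The general case follows from the continuity of $K$ in $n$ and the dominated convergence just established.

*The deformation.* For $0\le s\le1$ put $D=(s+n)^{-1/2}$ and

$$L_s(z)=\coth\Theta-(s+n)z+\frac nz,\qquad H_s=\begin{pmatrix}D\coth\Theta\,D&D\sqrt n\\ \sqrt n\,D&0\end{pmatrix}.$$

The matrix $H_s$ is real symmetric and invertible. The Schur complement of the lower diagonal block of $H_s-z$ is $DL_s(z)D$, and $L_s$ obeys eq.(4.2). Consequently

$$\det L_s(z)=z^{-2\ell}\det(s+n)\prod_{i=1}^{2\ell}(z^2-\omega_i(s)^2), \tag{5.2}$$

where the $\omega_i$ are the positive eigenvalues of $H_s$. They can be chosen analytic in $s$, as for any analytic family of symmetric matrices [16]. None of them ever equals $1$, because $L_s(1)=\coth\Theta-s$ is invertible.

Define

$$r(\omega)=\begin{cases}1/(\omega^2-1),&|\omega|>1,\\ \omega^2/(1-\omega^2),&|\omega|<1,\end{cases}\qquad h=r(1+r)=\frac{\omega^2}{(\omega^2-1)^2},$$

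$$S(s)=\sum_{\omega_i>1}r(\omega_i)^k-\sum_{\omega_i<1}r(\omega_i)^k .$$

By eq.(4.5), $S(1)=\sum_j(x_j^k-y_j^k)$. At the other end $L_0(1/z)=L_0(-z)$, so the $\omega_i(0)$ are invariant under inversion and $S(0)=0$.

*The derivative of $S$.* The upper diagonal block of $(H_s-z)^{-1}$ is $D^{-1}L_s^{-1}D^{-1}$. The spectral theorem gives positive measures $\mu_j$ on the spectrum of $H_s$ such that

$$e_j^TL_s(z)^{-1}e_j=\int\frac{d\mu_j(\omega)}{\omega-z},\qquad \int d\mu_j=e_j^TD^2e_j\le\frac1s . \tag{5.3}$$

Using eq.(4.2),

$$F_j(z):=z\big[e_j^TL_s^{-1}e_j+(Je_j)^TL_s^{-1}Je_j\big]=\int\frac{2z^2}{\omega^2-z^2}\,d\mu_j(\omega). \tag{5.4}$$

Now $\sum_jF_j=z\,{\rm tr}\,L_s^{-1}=-\partial_s\log\det L_s$. Comparing the poles of eq.(5.4) with those obtained from eq.(5.2), we find

$$\sum_{i:\ \omega_i=\omega}\frac{d\omega_i}{ds}=-\omega\sum_j\mu_j(\{\omega,-\omega\}).$$

The derivative $dr/d\omega$ is $-2h/\omega$ for $\omega>1$ and $+2h/\omega$ for $0<\omega<1$. The two sums in $S$ therefore contribute with the same sign:

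$$\frac{dS}{ds}=2\sum_j\int\psi(h)\,d\mu_j,\qquad \psi\big(r(1+r)\big):=k\,r^k(1+r). \tag{5.5}$$

*A convexity bound.* The function $\psi$ vanishes at $0$. It is convex on $[0,\infty)$, because

$$\psi'(h)=k\,r^{k-1}+k(k-1)\,r^{k-2}\,\frac{r(1+r)}{1+2r}$$

is nondecreasing in $r$.

Fix $j$ and $s>0$, and set

$$\zeta=\tanh\theta_j,\qquad r_0=\frac{s^2\zeta^2}{1-s^2\zeta^2},\qquad h_0=r_0(1+r_0).$$

The vectors $e_j$ and $Je_j$ are eigenvectors of $L_s(1)^{-1}$, with eigenvalues $m_\pm=\pm\zeta/(1\mp s\zeta)$. These satisfy

$$m_++m_-=\frac{2r_0}s,\qquad m_+^2+m_-^2=\frac{2r_0(1+2r_0)}{s^2}.$$

Since $\partial_zL_s(1)=-(s+2n)$, differentiating eq.(5.4) at $z=1$ gives

$$4\int h\,d\mu_j=m_++m_-+(m_+^2+m_-^2)(s+2n_{jj}),$$

that is,

$$\int h\,d\mu_j=\frac{h_0}s+n_{jj}\,\frac{r_0(1+2r_0)}{s^2}. \tag{5.6}$$

We integrate the tangent inequality

$$\psi(h)\ge[\psi(h_0)-h_0\psi'(h_0)]+\psi'(h_0)\,h$$

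against $\mu_j$. The bracket is nonpositive, so the upper bound on the mass in eq.(5.3) can be used. Together with eq.(5.6) it yields

$$\int\psi(h)\,d\mu_j\ \ge\ \frac{\psi(h_0)}s+n_{jj}\,\psi'(h_0)\,\frac{r_0(1+2r_0)}{s^2}. \tag{5.7}$$

*Integration over $s$.* As $s$ goes from $0$ to $1$, $r_0$ goes from $0$ to $B_j$, with $ds/s=dr_0/(2h_0)$ and $1/s=\zeta\sqrt{(1+r_0)/r_0}$. The two terms of eq.(5.7) give

$$2\int_0^1\psi(h_0)\,\frac{ds}s=B_j^k,$$

$$2\int_0^1\psi'(h_0)\,r_0(1+2r_0)\,\frac{ds}{s^2}=\zeta\int_0^{B_j}\frac{k^2r^{k-1}+k(k+1)r^k}{\sqrt{r(1+r)}}\,dr .$$

Let $\gamma_k=2k^2/(2k-1)$, so that $2\le\gamma_k\le k+1$. The last integrand is at least

$$\gamma_k\,\frac{(k-\frac12)r^{k-1}+kr^k}{\sqrt{r(1+r)}}=\gamma_k\,\frac d{dr}\Big[r^{k-1/2}(1+r)^{1/2}\Big].$$

As $\zeta^2=B_j/(1+B_j)$, the second expression is at least $\gamma_kB_j^k$. Inserting both in eq.(5.5), we obtain

$$\sum_j(x_j^k-y_j^k)\ \ge\ {\rm Tr}\,[(1+\gamma_kn)B^k]\ \ge\ {\rm Tr}\,[(1+2n)B^k]. \tag{5.8}$$

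For $k=1$ the function $\psi$ is linear and every step is an equality. The coefficients of $c_m$ are nonnegative, so eqs.(5.1) and (5.8) prove our main statement.

**Result 2.** *For every Hilbert-Schmidt $\Theta$, every bounded $n\ge0$ and every $m\ge1$,*

$$\kappa_m(X)\ \ge\ \sum_j(1+2n_{jj})\,c_m(B_j)={\rm Tr}\,[(1+2n)\,c_m(B)], \tag{5.9}$$

*with equality for $m=1$. In particular, no cumulant lies below its zero-temperature value.*

The factor $1+2n_{jj}$ cannot be increased, for any order or any occupation. To see this, take two modes with $\theta_1=\theta_2=\theta$. Let $n$ be $2\nu$ times the projector on $g=(e_1+ie_2)/\sqrt2$, so that $n_{11}=n_{22}=\nu$. The map $\Theta/\theta$ exchanges $g$ with the empty mode $(e_1-ie_2)/\sqrt2$, and eq.(4.1) gives

$$G^{-1}=1+(1+2\nu)B_1(1-z^2).$$

The two sides of eq.(5.9) are then $2c_m((1+2\nu)B_1)$ and $2(1+2\nu)c_m(B_1)$. Their ratio tends to $1$ as $\theta\to0$.

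## 6. Heating and net absorption

We return to $\ell$ modes. For $z>0$ the derivative $L'(z)=-(1+n)-n/z^2$ is negative definite, so the eigenvalues of $L(z)$ cross zero transversally and downwards. By eq.(4.5) the crossings occur at $z=\coth u_j$ and $z=\tanh v_j$, for the nonzero $u_j$ and $v_j$. At $z=1$ there are $\ell$ eigenvalues of each sign.

Let ${\rm ind}$ denote the number of negative eigenvalues. Counting crossings and using eq.(4.2), we have for $0<p<1$

$$\#\{j:\tanh u_j>p\}={\rm ind}\,L(1/p)-\ell,\qquad \#\{j:\tanh v_j>p\}={\rm ind}\,L(-p)-\ell, \tag{6.1}$$

where

$$L(1/p)=\coth\Theta-\frac1p-\Big(\frac1p-p\Big)n,\qquad L(-p)=\coth\Theta+p-\Big(\frac1p-p\Big)n .$$

Both matrices decrease when $n$ increases as an operator. Hence every $u_j$ and every $v_j$ is nondecreasing in $n$, and this persists as $\ell\to\infty$.

By eqs.(3.3) and (4.6), $X$ is a sum of independent Poisson numbers of jumps of sizes $2k$ and $-2k$, with intensities

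$$\frac1{2k}\sum_j\tanh^{2k}u_j\qquad{\rm and}\qquad\frac1{2k}\sum_j\tanh^{2k}v_j .$$

All these intensities are nondecreasing in $n$, and their increments define an independent compound Poisson variable. Its mean follows from eq.(5.9) with $m=1$. With Jensen's inequality this gives the next statement.

**Result 3.** *Let $X$ and $X'$ correspond to the same geometry and to occupations $n\le n'$, for instance to temperatures $T\le T'$. Then*

$$X'\ \overset{\rm law}{=}\ X+Y,\qquad \langle Y\rangle=2\,{\rm Tr}\,[(n'-n)B]\ge0, \tag{6.2}$$

*where $Y$ is compound Poisson and independent of $X$. Consequently $\langle\Phi(X')\rangle\ge\langle\Phi(X)\rangle$ for every nondecreasing convex function $\Phi$, and no even cumulant decreases.*

Odd cumulants need not be monotone in $n$, so Result 2 does not come from such a monotonicity. With $V=1+2n$, expanding eq.(4.1) gives

$$\kappa_3={\rm tr}\,(MV)^3+\tfrac32\,{\rm tr}\,M^2V+\tfrac12\,{\rm tr}\,MV .$$

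For two modes with $\theta_1=\theta_2$ and imaginary $V_{12}$, the derivative of the first term with respect to $V_{22}$ is

$$6B_1^2\,[(3+4B_1)V_{22}^2-|V_{12}|^2],$$

and the other two terms have constant derivatives. The total is negative for $V_{22}=2$, $V_{11}=2+|V_{12}|^2$ and large $|V_{12}|$.

We next compare the two sums in eq.(4.6). Since $n\le q(1+n)$,

$$L(-qp)-L(1/p)=\Big(qp+\frac1p\Big)\Big(1+n-\frac nq\Big)\ge0 .$$

By eq.(6.1), $\#\{\tanh v_j>qp\}\le\#\{\tanh u_j>p\}$ for all $0<p<1$. It follows, also for infinitely many modes, that

$$\tanh v_j\le q\tanh u_j\qquad\hbox{for all }j. \tag{6.3}$$

Conversely, let $u>0$ and $v\ge0$ satisfy this inequality. Take one mode with

$$\theta=u-v,\qquad f=\frac{\tanh v}{\tanh u}\le q. \tag{6.4}$$

The equation $C(z)=\coth\theta$ reads $z^2-(1-f)z\coth\theta-f=0$, and its roots are $\coth u$ and $-\tanh v$. This mode thus produces the pair $(u,v)$. A direct sum of such modes produces any square summable sequences that obey eq.(6.3).

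Eq.(6.3) also controls the individual probabilities. Consider the reweighted law

$$\hat P(k)\propto q^{k/2}P(X=k).$$

By eq.(3.4) it again has the form (4.6). The parameters $p$ are now $q\tanh^2u_j$ in the first sum and $q^{-1}\tanh^2v_j$ in the second, and by eq.(6.3) each of the former is at least the corresponding latter one. Eq.(3.3) then shows that $\hat P$ is the law of $Z+Z_+$. Here $Z_+\ge0$ is even and independent of $Z$, while $Z$ is a sum of independent differences $\xi-\xi'$ of identically distributed variables.

The probabilities (3.4) decrease with $k$. Each difference therefore has a symmetric law on the even integers that is nonincreasing away from the origin. Such laws are mixtures of uniform laws on symmetric intervals, and two of these uniform laws convolve to a symmetric trapezoid. By this classical argument of Wintner, $Z$ has the same property.

For $k\ge0$ we have $|k-Z_+|\le k+Z_+$, and so $\hat P(k)\ge\hat P(-k)$. Removing the weight completes the proof of the last statement.

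**Result 4.** *As $\Theta$ ranges over Hilbert-Schmidt generators and $n$ over occupations with $\|f\|\le q$, the possible laws of $X$ are exactly those of eq.(4.6) with $\sum_ju_j^2<\infty$ and $\tanh v_j\le q\tanh u_j$. Each of them is reproduced by the uncoupled modes (6.4), and each satisfies $P(X=-k)\le q^kP(X=k)$ for $k\ge0$. In equilibrium,*

$$P(X=-k)\ \le\ e^{-k\beta\epsilon_0}\,P(X=k). \tag{6.5}$$

If all the modes have energy $\epsilon_0$, eq.(6.3) is an equality and $Z_+=0$. Then eq.(6.5) is an equality, in agreement with the relation found in ref.[9] for one pair of modes. The constant is therefore optimal.

## 7. Concluding remarks

For $m=1$ and diagonal $n$, each term of eq.(5.9) is $n_{0t}+2n_{0\beta}n_{0t}$ in the notation of ref.[3]. This is eq.(4.4) of that paper, read as a net number, since the final occupation also contains the initial $n_{0\beta}$. The same factor has now been shown to bound the amplification of all the cumulants, with no symmetry of the metric and no expansion in its perturbation.

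The geometry and the particle model enter only through $\Theta$. The results therefore also apply to moving boundaries and to time-dependent media, whenever the evolution is linear and the vacuum yield is finite.

We have assumed a free field with bounded occupation operator, and we have counted all outgoing particles. Interacting fields, massless fields at finite temperature in infinite volume, and counts restricted to one side of a horizon are not covered.
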